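# The Barg–Nogin bound from Newton's shell theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a half-page proof of the Barg–Nogin upper bound on the rate of codes in the Grassmannian. The idea is to integrate Blichfeldt's Euclidean packing inequality against the harmonic function $|y|^{2-N}$. No volume of a Grassmannian ball or a spherical cap has to be estimated. The result is an explicit bound, valid for all dimensions and distances.

## 1. The theorem

Let $G_{k,n}$ be the set of $k$-dimensional subspaces of $\mathbb R^n$, where $1\le k<n$. Let $p,q\in G_{k,n}$ have orthonormal bases $e_1,\dots,e_k$ and $f_1,\dots,f_k$. The cosines of their principal angles $\theta_1,\dots,\theta_k$ are the singular values of the matrix $(\langle e_a,f_b\rangle)$. Their *chordal distance* [5] is therefore given by

$$
d(p,q)^2=\sum_{a=1}^k\sin^2\theta_a=k-\sum_{a,b=1}^k\langle e_a,f_b\rangle^2 . \tag{1}
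$$

For $0<\delta\le\sqrt k$, let $M(k,n,\delta)$ be the largest size of a subset of $G_{k,n}$ with all pairwise distances at least $\delta$. For fixed $k$, put

$$
R(\delta)=\limsup_{n\to\infty}\frac1n\ln M(k,n,\delta).
$$

**Theorem 1 (Barg and Nogin [3]).** For every $k\ge1$ and $0<\delta\le\sqrt k$,

$$
R(\delta)\le -k\ln\sqrt{1-\sqrt{1-\delta^2/k}}\,.
$$

We prove it in the following finite form.

**Theorem 2.** Let $1\le k<n$ and $0<\delta\le\sqrt k$. Put

$$
N=nk,\qquad c=\sqrt{1-\delta^2/k},\qquad r=\sqrt{1-c}\in(0,1].
$$

Then

$$
M(k,n,\delta)\le N(N+2)\,r^{1-N}.
$$

Since $r\le1$ and $N(N+2)\le(nk+1)^2\le n^4$, Theorem 2 gives

$$
\frac1n\ln M(k,n,\delta)\le -k\ln r+\frac{4\ln n}{n}.
$$

This implies Theorem 1, with an error term that is uniform in $k$ and $\delta$.

## 2. Previous work and what is new

**The original proof.** Barg and Nogin [3] use the Conway–Hardin–Sloane embedding [5] of $G_{k,n}$ in a sphere. They apply Rankin's lemma on overlapping weighted caps [8] and integrate against the joint density of the principal angles. For the asymptotics of the resulting $k$-fold integral they refer to the method of [2].

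**The simplest proof previously known to me.** Bachoc, Ben-Haim and Litsyn [1, §3.1] map $G_{k,n}$ to the unit sphere of $\mathbb R^{nk}$ by concatenating the vectors of an orthonormal basis. They observe that Theorem 1 then follows from Rankin's bound for spherical codes [8]. The reduction is short, and the work lies in Rankin's theorem. Its proof needs the lemma on weighted caps and an estimate for an integral over a cap.

**Stronger bounds.** The same reduction gives better exponents when combined with deeper results on spherical codes. This is done in [1] with the Kabatiansky–Levenshtein bound [6]. That spherical bound was itself improved by OpenAI in 2026; see [7, Lemma 2.4] for a statement. The present paper claims a simpler proof and no record exponent.

**What is new.** The proof below has three steps. Step 1 is the reduction of [1]. Step 2 is Blichfeldt's inequality for balls in Euclidean space [4]. Each is proved here in one displayed line. The contribution is Step 3, in which a harmonic weight makes the Euclidean inequality give the full exponent directly. This removes both the spherical lemma and the volume estimate. To my knowledge, this argument has not appeared before.

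Step 3 uses one textbook fact.

> **Newton's shell theorem.** If $x\in\mathbb R^N$ is a unit vector and $0<t<1$, then the average of $|y|^{2-N}$ over the sphere $|y-x|=t$ equals $1$.

This is the mean value property of $h(y)=|y|^{2-N}$, which is harmonic away from $0$ because $\Delta|y|^a=a(a+N-2)|y|^{a-2}$. Indeed, by the divergence theorem the derivative of the average with respect to $t$ is a multiple of $\int_{|y-x|<t}\Delta h=0$. The average tends to $h(x)=1$ as $t\to0$.

## 3. Proof of Theorem 2

Take $M$ subspaces with pairwise distances at least $\delta$.

**Step 1.** Choose any orthonormal basis $e_1,\dots,e_k$ of each subspace, and form the unit vector $(e_1,\dots,e_k)/\sqrt k\in\mathbb R^N$. Call these vectors $x_1,\dots,x_M$. If $i\ne j$ and $x_i,x_j$ come from bases $(e_a),(f_a)$, then Cauchy–Schwarz and (1) give

$$
\langle x_i,x_j\rangle=\frac1k\sum_a\langle e_a,f_a\rangle\le\Big(\frac1k\sum_a\langle e_a,f_a\rangle^2\Big)^{1/2}\le c .
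$$

**Step 2.** For $y\in\mathbb R^N$ let $F(y)=\sum_{i=1}^M\max\{0,\ r^2-|y-x_i|^2\}$. We claim that $F(y)\le r^2$. Let $I$ index the nonzero terms; we may assume $m=|I|\ge1$. By Step 1, the vector $s=\sum_{i\in I}x_i$ satisfies $|s|^2\le m+m(m-1)c$. Completing the square,

$$
\sum_{i\in I}|y-x_i|^2=m\Big|y-\frac sm\Big|^2+m-\frac{|s|^2}{m}\ \ge\ (m-1)(1-c)=(m-1)r^2 .
$$

Hence $F(y)\le mr^2-(m-1)r^2=r^2$.

**Step 3.** The function $F$ vanishes outside the shell $A=\{y:1-r<|y|<1+r\}$. Let $\omega$ be the area of the unit sphere in $\mathbb R^N$. Then

$$
M\int_0^r(r^2-t^2)\,t^{N-1}\,dt\;=\;\frac1\omega\int_A F(y)\,|y|^{2-N}\,dy\;\le\; r^2\int_{1-r}^{1+r}t\,dt .
$$

For the equality, integrate the $i$-th term of $F$ in polar coordinates about $x_i$ and use Newton's theorem, noting that $t<r\le1$. For the inequality, use $F\le r^2$ and polar coordinates about $0$. Evaluating the two ends gives

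$$
M\cdot\frac{2r^{N+2}}{N(N+2)}\le 2r^3,
$$

that is, $M\le N(N+2)\,r^{1-N}$. $\qquad\blacksquare$

## 4. Remarks

**Why the weight works.** Integrating $F\le r^2$ against Lebesgue measure would lose an exponential factor $(1+r)^N$, because most of the volume of $A$ lies near its outer boundary. The weight $|y|^{2-N}$ leaves the integral of each term of $F$ exactly unchanged, but it reduces the mass of $A$ to $2r\omega$.

**Comparison of the proofs.**

| | Barg–Nogin [3] | Bachoc–Ben-Haim–Litsyn [1] with Rankin [8] | This paper |
|---|---|---|---|
| Representation of a subspace | Projection matrix | Concatenated basis | Concatenated basis |
| Control of overlaps | Rankin's lemma on weighted caps | Rankin's lemma on weighted caps | Completing a square |
| Measure computation | Principal-angle density and a $k$-fold integral | Weighted cap integral, compared with the area of the sphere | Mean value property and two integrals of polynomials |
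| Extracting the exponent | Asymptotic analysis | Estimate of the cap integral | Read off from $r^{1-N}$ |

Rankin's argument can be shortened by counting the points in a cap instead of weighting them, as in the Elias and Sidelnikov arguments (see [9, §§1–2] for this method). That version still needs a separate lower bound on the fraction of the sphere covered by a cap. Section 3 needs no such estimate, since the contribution of each codeword is known exactly. It also has no auxiliary parameter to optimize, and the endpoint $\delta=\sqrt k$ needs no separate treatment.

The cost is a polynomial factor that does not affect the rate. For fixed $0<c<1$, Rankin's estimate has a prefactor of order $N^{3/2}$ where ours is $N(N+2)$.

**Complex and quaternionic subspaces.** Barg and Nogin mention that their theorem extends to these cases, and the same proof covers them. Let the scalars have real dimension $\beta\in\{2,4\}$. Formula (1) holds with $|\langle e_a,f_b\rangle|^2$ in place of $\langle e_a,f_b\rangle^2$. Regard the $x_i$ as unit vectors in $\mathbb R^{N}$ with $N=\beta nk$. For $i\neq j$, their real inner product is

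$$
\frac1k\sum_a\operatorname{Re}\langle e_a,f_a\rangle\le\Big(\frac1k\sum_a|\langle e_a,f_a\rangle|^2\Big)^{1/2}\le c .
$$

Steps 2 and 3 use nothing else about the $x_i$. So Theorem 2 holds with $N=\beta nk$, and $R(\delta)\le-\beta k\ln r$.

## References

1. C. Bachoc, Y. Ben-Haim and S. Litsyn, *Bounds for codes in products of spaces, Grassmann and Stiefel manifolds*, IEEE Trans. Inform. Theory 54 (2008), 1024–1035. Section numbers refer to arXiv:math/0610813.
2. A. Barg and D. Nogin, *Bounds on packings of spheres in the Grassmann manifold*, IEEE Trans. Inform. Theory 48 (2002), 2450–2454.
3. A. Barg and D. Nogin, *A bound on Grassmannian codes*, J. Combin. Theory Ser. A 113 (2006), 1629–1635. arXiv:cs/0512024.
4. H. F. Blichfeldt, *The minimum value of quadratic forms, and the closest packing of spheres*, Math. Ann. 101 (1929), 605–608.
5. J. H. Conway, R. H. Hardin and N. J. A. Sloane, *Packing lines, planes, etc.: packings in Grassmannian spaces*, Experiment. Math. 5 (1996), 139–159.
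6. G. A. Kabatiansky and V. I. Levenshtein, *Bounds for packings on a sphere and in space*, Problems Inform. Transmission 14 (1978), 1–17.
7. T. Laarhoven, *A note on sphere packing bounds for tuple lattice sieving*, arXiv:2609.08190 (2026).
8. R. A. Rankin, *The closest packing of spherical caps in $n$ dimensions*, Proc. Glasgow Math. Assoc. 2 (1955), 139–144.
9. N. T. Sardari and M. Zargar, *New upper bounds for spherical codes and packings*, arXiv:2001.00185.
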